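# The mean volume of reflection bodies and the Fáry–Rédei conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, among convex bodies $K\subset\mathbb R^n$ of given volume, the mean over $x\in K$ of the volume of $\operatorname{conv}(K\cup(2x-K))$ is maximized exactly by simplices. It follows that every convex body lies in a centrally symmetric convex body of volume at most $2^{-n}\binom{2n+1}{n}|K|$. This proves the 1950 conjecture of Fáry and Rédei up to a factor that is at most $3/2$ and tends to $\sqrt2$. The previous bound, due to Rogers and Shephard, was off by a factor of order $\sqrt n$. The sharp inequality holds for a family of operations that includes unbalanced convex hulls, $L_p$-sums and unbalanced difference bodies.

## 1. Introduction

A convex body is a compact convex subset of $\mathbb R^n$, $n\ge2$, with nonempty interior. It is *centered* if its centroid is the origin. We write $|K|$ for volume, $K\vee L=\operatorname{conv}(K\cup L)$, and $\Delta$ for an $n$-simplex.

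### Previous results

Rogers and Shephard [RS1] proved that $|K-K|\le\binom{2n}{n}|K|$, with equality exactly for simplices. Godbersen [G] conjectured the stronger statement that the numbers
$$\gamma_k(K)=\binom nk-\frac{V(K[k],-K[n-k])}{|K|},\qquad 1\le k\le n-1,$$
are nonnegative. They vanish for simplices [RS1].

Artstein-Avidan and Putterman [AP] proved averaged forms of Godbersen's conjecture. They also conjectured that simplices maximize $|(1-\lambda)K-\lambda K|/|K|$. Kotrbatý and Mouamine [KM] proved both inequalities in 2026. The equality cases and higher-order versions of Godbersen's conjecture were then settled in [FPS] and [FKMW].

The corresponding problem for convex hulls has remained open. It asks how large the smallest centrally symmetric convex body containing $K$ can be. Fáry and Rédei [FR] conjectured that the simplex is extremal:
$$\min_{x\in K}|K\vee(2x-K)|\le\binom{n}{\lfloor n/2\rfloor}|K|. \tag{FR}$$
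Artstein-Avidan, Einhorn, Florentin and Ostrover [AEFO, Conjecture 1.2] conjectured more generally that, for $0<\lambda<1$,
$$\min_{x\in K}\big|\lambda(K-x)\vee(1-\lambda)(x-K)\big|\le \max_k b_k\cdot|K|,\qquad b_k=\binom nk\lambda^k(1-\lambda)^{n-k}. \tag{FR$_\lambda$}$$
The right side is the value for a centered simplex. They proved (FR$_\lambda$) in the plane, where (FR) goes back to Estermann, and showed that it implies Godbersen's inequality. See [FK] for a recent discussion.

The best general bound has been that of Rogers and Shephard [RS2]:
$$|K\vee(2x-K)|\le2^n|K|\qquad (x\in K).$$
Its unbalanced version [AEFO, Theorem 1.5] has $1$ in place of $\max_k b_k$. Both bounds are attained when $x$ is a vertex of a simplex, so any improvement must use the position of $x$, which mixed volumes do not see. To my knowledge, no bound of order $o(2^n)$ was known in (FR).

### New results

**Theorem 1.** *For every convex body $K\subset\mathbb R^n$,*
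$$\frac1{|K|}\int_K|K\vee(2x-K)|\,dx\le C_n|K|,\qquad C_n=2^{-n}\binom{2n+1}{n},$$
*with equality if and only if $K$ is a simplex. If $K$ is centered, then*
$$|K\vee(-K)|\le C_n|K|\le\frac32\binom n{\lfloor n/2\rfloor}|K| .$$
*Moreover, $C_n\big/\binom n{\lfloor n/2\rfloor}\to\sqrt2$ as $n\to\infty$.*

Thus the optimal constant in the Fáry–Rédei problem has order $2^n/\sqrt n$. The exact constant in (FR) is not proved here. Since the mean inequality is sharp, the remaining factor cannot be removed by a better bound on the uniform average.

Theorem 1 is a case of a more general result. Call $\Gamma\subset[0,\infty)^2$ *admissible* if it is compact and convex, has nonempty interior, and contains $[0,s]\times[0,t]$ whenever it contains $(s,t)$. For a convex body $L\ni0$ put
$$D_\Gamma L=\bigcup_{(s,t)\in\Gamma}(sL-tL).$$
This is a convex body, an $M$-sum of $L$ and $-L$ in the terminology of [GHW]. The main examples are these:

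- The rectangle $[0,s]\times[0,t]$ gives $sL-tL$.
- The triangle $\Gamma_\lambda=\operatorname{conv}\{0,(\lambda,0),(0,1-\lambda)\}$ gives $\lambda L\vee(-(1-\lambda)L)$.
- The positive part of the unit ball of $\ell_q^2$, where $1/p+1/q=1$, gives the Firey sum $L+_p(-L)$.

Define
$$R_\Gamma(K)=\frac1{|K|^2}\int_K|D_\Gamma(K-x)|\,dx .$$
This quantity is affine invariant and continuous in the Hausdorff metric.

**Theorem 2.** *For every admissible $\Gamma$ there is $\varepsilon=\varepsilon(n,\Gamma)>0$ such that every convex body $K\subset\mathbb R^n$ satisfies*
$$R_\Gamma(\Delta)-R_\Gamma(K)\ \ge\ \varepsilon\sum_{k=1}^{n-1}\gamma_k(K)\ \ge\ 0 .$$
*The maximizers of $R_\Gamma$ are exactly the simplices. For the triangle $\Gamma_\lambda$ the maximum is*
$$R_{\Gamma_\lambda}(\Delta)=\sum_{k=0}^nb_k(b_k+b_{k+1}),\qquad b_{n+1}=0. \tag{1}$$

For rectangles, Theorem 2 reduces to the inequality conjectured in [AP] and proved in [KM]. Our proof does not assume Godbersen's inequality. The numbers $\gamma_k$ arise in it as the masses of positive measures.

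**Theorem 3.** *For every admissible $\Gamma$ and every centered convex body $K$,*
$$\frac{|D_\Gamma K|}{|K|}\le R_\Gamma(\Delta)\le2\min_{x\in\Delta}\frac{|D_\Gamma(\Delta-x)|}{|\Delta|}.$$
*In particular, (FR$_\lambda$) holds up to a factor $2$, for all $n$ and $\lambda$, with $x$ the centroid.*

Since $K+_p(-K)\subset2^{1/p}(K\vee(-K))$, we also get $|K+_p(-K)|\le2^{n/p}C_n|K|$ for centered $K$. For fixed $p>1$, this gains a factor of order $\sqrt n$ over the sharp bound in [KM] for bodies that merely contain the origin.

### Method

For a generic polytope, we express $R_\Gamma(K)$ through measures $m_1,\dots,m_n$ on $[0,1]$ (Section 2). For a simplex these are multiples of beta distributions.

The main step is Section 3. We triangulate $C\times C$, where $C$ is the cone over $K$. Some of the cells account for the $m_j$, and the others define positive remainder measures. The divergence theorem then shows that these measures satisfy a one-sided version of the differential equation of the beta distribution. Testing this inequality against solutions of a Stein equation gives the sharp comparison (Sections 4 and 5).

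The use of a diagonal copy of $K$ together with the two coordinate copies comes from the Rogers–Shephard argument and is central in [KM]. The beta Stein operator is standard [D, GR]. We prove the facts about it that we need.

## 2. A volume formula

Put $N=n+1$. We regard $K$ as a subset of the affine hyperplane $\{\ell=1\}$ of $\mathbb R^N$, where $\ell$ is a linear form. Affine functions on this hyperplane are identified with linear forms on $\mathbb R^N$.

Let $C=\mathbb R_+K$, and normalize Lebesgue measure and the determinant on $\mathbb R^N$ so that $\int_Ce^{-\ell}=1$. If $y$ has density $e^{-\ell}$ on $C$, then $y/\ell(y)$ is uniform on $K$. For points $v_1,\dots,v_N$ of the hyperplane,
$$|\det(v_1,\dots,v_N)|=|\operatorname{conv}(v_1,\dots,v_N)|/|K| .$$

Call a polytope $K$ *generic* if it has the following property. Whenever $\{a_0,\dots,a_i\}$ and $\{a'_0,\dots,a'_j\}$ are disjoint sets of vertices with $i+j\le n$, the vectors
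$$a_1-a_0,\dots,a_i-a_0,\quad a'_1-a'_0,\dots,a'_j-a'_0$$
are linearly independent. Simplices are generic. The condition excludes finitely many proper algebraic sets of vertex configurations, so generic polytopes are dense among convex bodies.

**In Sections 2 and 3, $K$ is a generic polytope.**

For a linear form $f$ with $0\le f\le1$ on $K$, let $A_f$ and $B_f$ be the sets of vertices at which $f=1$ and $f=0$, respectively. Call $f$ *extreme* if $A_f\cup B_f$ spans $\mathbb R^N$. The forms $0$ and $\ell$ are extreme.

For any other extreme $f$, both $A_f$ and $B_f$ are nonempty. Differences of points within either set lie in the $(n-1)$-dimensional space $\ker\ell\cap\ker f$. Genericity gives $\#A_f+\#B_f\le N$, so $A_f\cup B_f$ is a basis of $\mathbb R^N$.

For $1\le j\le n$, let $\mathcal E_j$ be the finite set of extreme forms $f\ne0,\ell$ with $\#A_f=j$. Put $\mu_f=|\det(A_f\cup B_f)|$ and define a measure $m_j$ on $[0,1]$ by
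$$\int\varphi\,dm_j=\sum_{f\in\mathcal E_j}\frac{\mu_f}{|K|}\int_K\varphi(f(x))\,dx .$$
Let $m_0$ and $m_N$ be the unit masses at $0$ and at $1$.

For a simplex, $\mathcal E_j$ consists of the sums of $j$ barycentric coordinates, and $\mu_f=1$. The corresponding measures are therefore
$$m_j^\Delta=\binom Nj\operatorname{Law}(Y_j),\qquad Y_j\sim\operatorname{Beta}(j,N-j). \tag{2}$$

Now fix an admissible $\Gamma$, and let $s_0,t_0$ be the maxima of the two coordinates on it. For $-s_0\le\tau\le t_0$ put
$$s(\tau)=\max\{s:(s,s+\tau)\in\Gamma\},\qquad t(\tau)=s(\tau)+\tau .$$
This curve runs from $(s_0,0)$ to $(0,t_0)$. Both functions are concave and are positive in the interior of the interval. The function $s$ is nonincreasing and $t$ is nondecreasing. Hence, almost everywhere,
$$s'=-c,\qquad t'=1-c,$$
where $c=c(\tau)$ is nondecreasing with values in $[0,1]$. Set
$$\kappa_j(\tau)=n\binom{n-1}{j-1}s(\tau)^{j-1}t(\tau)^{n-j},\qquad \psi_c(\theta)=(\theta-c)_+ .$$
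All integrals in $\tau$ are over $[-s_0,t_0]$.

**Lemma 4.** *For $x\in K$,*
$$\frac{|D_\Gamma(K-x)|}{|K|}=s_0^n+\sum_{j=1}^n\sum_{f\in\mathcal E_j}\mu_f\int\kappa_j(\tau)\,\psi_{c(\tau)}(f(x))\,d\tau . \tag{3}$$
*In particular, the left side is convex in $x$, and*
$$R_\Gamma(K)=s_0^n+\sum_{j=1}^n\int\kappa_j(\tau)\Big(\int\psi_{c(\tau)}\,dm_j\Big)d\tau . \tag{4}$$

*Proof.* Let $L=K-x$. For a unit vector $u$, let $w$ be the width of $K$ in direction $u$. Let $f$ be the affine function with gradient $u/w$ that maps $K$ onto $[0,1]$.

For $s,t>0$, the face of $sL-tL$ with outer normal $u$ is a translate of $s\operatorname{conv}A_f-t\operatorname{conv}B_f$. It is a facet exactly when $f$ is extreme. If $f\in\mathcal E_j$, it is a direct sum of simplices of dimensions $j-1$ and $n-j$. Its $(n-1)$-volume is then $s^{j-1}t^{n-j}S_f$, where $S_f$ is the $(n-1)$-volume of $\operatorname{conv}A_f+\operatorname{conv}B_f$.

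Slicing the simplex $\operatorname{conv}(A_f\cup B_f)$ by the level sets of $f$ gives
$$\mu_f|K|=wS_f\int_0^1\rho^{j-1}(1-\rho)^{n-j}d\rho=\frac{wS_f}{n\binom{n-1}{j-1}} .$$
The support function of $s(\tau)L-t(\tau)L$ at $u$ is
$$H_f(\tau)=w\big[s(\tau)(1-f(x))+t(\tau)f(x)\big],$$
and so $H_f'=w(f(x)-c)$.

Following [RS2, KM], consider
$$\Sigma=\{(z,\tau):\ -s_0\le\tau\le t_0,\ z\in s(\tau)L-t(\tau)L\}.$$
This set is convex because $s,t$ are concave and $0\in L$. Its projection along the $\tau$-axis is $D_\Gamma L$. Up to null sets, the projection is covered exactly once by the part of $\partial\Sigma$ where the outer normal has negative $\tau$-component.

That part consists of the bottom face $s_0L$ and of the hypersurfaces swept out by the facets while $H_f'>0$. Hence
$$|D_\Gamma L|=s_0^n|K|+\sum_{j=1}^n\sum_{f\in\mathcal E_j}\int s^{j-1}t^{n-j}S_f\,(H_f')_+\,d\tau .$$
This is (3). Averaging over $x$ gives (4). ∎

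## 3. The main inequality

For $\chi\in C^1[0,1]$ write
$$T\chi(\theta)=\theta(1-\theta)\chi'(\theta),\qquad \mathcal A_j\chi(\theta)=T\chi(\theta)+(j-N\theta)\chi(\theta).$$
Integration by parts shows that $\int\mathcal A_j\chi\,dm_j^\Delta=0$. The next proposition replaces this identity for a general $K$.

**Proposition 5.** *There are finite nonnegative measures $\nu_0,\dots,\nu_n$ on $[0,1]$, with $\nu_0=\nu_n=0$, such that the following holds for $1\le j\le n$. The measure*
$$\widehat m_j=m_j+\nu_{j-1}+\nu_j$$
*has total mass $\binom Nj$, and for every nondecreasing $\chi\in C^1[0,1]$,*
$$\int\mathcal A_j\chi\,d\widehat m_j\ \ge\ N\int(1-\theta)\chi\,d\nu_{j-1}-N\int\theta\chi\,d\nu_j . \tag{5}$$
*Equality holds in (5) when $\chi$ is constant.*

*Proof.*

**Step 1: a triangulation of $C\times C$.** For $(p,q)\in C\times C$ define
$$M(p,q)=\max\{\ell(y):\ y\in C,\ p-y\in C,\ q-y\in C\}.$$
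This function is positive on the interior of $C\times C$. For every vertex $v$ of $K$,
$$M(v,v)=1,\qquad M(v,0)=M(0,v)=0 .$$

The hypograph of $M$ is the polyhedral cone generated by $(0,0,-1)$ and the vectors $(v,v,1)$, $(v,0,0)$, $(0,v,0)$. So $M$ is concave and piecewise linear. Its domains of linearity form a subdivision of $C\times C$ into cones generated by vectors of the forms $(v,v)$, $(v,0)$, $(0,v)$. Refine this subdivision to a simplicial fan without adding rays, for instance by a pulling triangulation. Call the $2N$-dimensional cones of this fan *cells*.

A cell $\sigma$ has generators
$$(v,v),\ v\in I;\qquad(v,0),\ v\in A;\qquad(0,v),\ v\in B,$$
where each of $I,A,B$ is a linearly independent set of vertices and $\#I+\#A+\#B=2N$. Its points can be written uniquely as
$$(p,q)=(y+a,\,y+b),\qquad y=\sum_{v\in I}y_vv,\quad a=\sum_{v\in A}a_vv,\quad b=\sum_{v\in B}b_vv,$$
with nonnegative coordinates $y_v,a_v,b_v$. Put
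$$r=N-\#B,\qquad r'=N-\#A .$$
Then $r,r'\ge0$ and $r+r'=\#I\le N$.

On $\sigma$ we have $M(p,q)=g_\sigma(p)+f_\sigma(q)$ for linear forms $g_\sigma,f_\sigma$. By concavity,
$$M(p,q)\le g_\sigma(p)+f_\sigma(q)\quad\text{on all of }C\times C. \tag{6}$$
It follows that $f_\sigma,g_\sigma\ge0$ on $C$. Evaluating at the generators gives $g_\sigma=0$ on $A$, $f_\sigma=0$ on $B$, and $f_\sigma+g_\sigma=1$ on $I$. Thus $M=\ell(y)$ on $\sigma$, and in particular $I\neq\emptyset$. Where $y\ne0$, define
$$\theta_\sigma=\frac{f_\sigma(q)}{f_\sigma(q)+g_\sigma(p)}=\frac{f_\sigma(y)}{\ell(y)}\in[0,1].$$

Let $\alpha,\beta>0$ with $\alpha+\beta=1$. Give $C\times C$ the probability density
$$\omega(p,q)=(\alpha\beta)^Ne^{-\alpha\ell(p)-\beta\ell(q)} .$$
Conditionally on $\sigma$, the coordinates $y_v,a_v,b_v$ are independent exponential variables with rates $1,\alpha,\beta$, respectively. The probability of $\sigma$ is
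$$J_\sigma\,\beta^r\alpha^{r'},$$
where $J_\sigma$ is the absolute determinant of its generators. The conditional law $\pi_\sigma$ of $\theta_\sigma$ does not depend on $\alpha,\beta$.

**Step 2: the measures.** Call a cell *full* if $\#I=N$. We claim that
$$\sum_{\sigma\text{ full},\ r=j}J_\sigma\pi_\sigma=m_j\qquad(0\le j\le N). \tag{7}$$

For an extreme form $f$, consider the full-dimensional cone
$$W_f=\{(y+a,y+b):\ y\in C,\ a\in\operatorname{pos}A_f,\ b\in\operatorname{pos}B_f\},$$
where $\operatorname{pos}$ denotes the positive hull and $\operatorname{pos}\emptyset=\{0\}$. If $y$ is a competitor in the definition of $M(p,q)$, then
$$(\ell-f)(p)+f(q)=\ell(y)+(\ell-f)(p-y)+f(q-y),$$
and the last two terms are nonnegative. Hence $W_f$ is exactly the set where $M(p,q)=(\ell-f)(p)+f(q)$. It is therefore the union of the cells with $(g_\sigma,f_\sigma)=(\ell-f,f)$.

Each such cell has $A\subset A_f$ and $B\subset B_f$. This forces $\#A+\#B\le N$, because either $A_f\cup B_f$ is a basis or one of $A_f,B_f$ is empty. So the cell is full.

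Conversely, let $\sigma$ be full. Then $f_\sigma+g_\sigma=\ell$, since $I$ is a basis. Passing to the quotient by the diagonal, via $(p,q)\mapsto p-q$, shows that $A$ and $B$ together form a basis. So $f_\sigma$ is extreme and $\sigma\subset W_{f_\sigma}$.

For $f\in\mathcal E_j$, the parametrization of $W_f$ by $y$ and the coordinates of $a,b$ is injective, with Jacobian $\mu_f$. Hence $W_f$ has probability $\mu_f\beta^j\alpha^{N-j}$, and conditionally on $W_f$ the vector $y$ has density $e^{-\ell}$ on $C$. All cells in $W_f$ have $r=j$. Similarly, $W_0$ has probability $\alpha^N$, with $r=0$ and $\theta=0$, while $W_\ell$ has probability $\beta^N$, with $r=N$ and $\theta=1$. This proves (7).

A cell that is not full has $r+r'\le n$. Define nonnegative measures $\nu_k$, independent of $\alpha,\beta$, by expanding the homogeneous polynomial
$$\sum_{\sigma\text{ not full}}J_\sigma\,\beta^r\alpha^{r'}(\alpha+\beta)^{n-r-r'}\pi_\sigma=\sum_{k=0}^n\beta^k\alpha^{n-k}\nu_k . \tag{8}$$
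Set $\nu_{-1}=\nu_N=0$, and define $\widehat m_j=m_j+\nu_{j-1}+\nu_j$ for $0\le j\le N$. The probabilities of all cells sum to one, so
$$\sum_{j=0}^N\beta^j\alpha^{N-j}\,\widehat m_j([0,1])=1=(\alpha+\beta)^N .$$
The polynomials $\beta^j(1-\beta)^{N-j}$ are linearly independent. Therefore $\widehat m_j$ has mass $\binom Nj$. The cases $j=0$ and $j=N$ give $\nu_0=\nu_n=0$.

**Step 3: the flux into a cell.** Consider the vector field
$$\xi(p,q)=(\beta p,-\alpha q).$$
Choose a Euclidean structure that induces our Lebesgue measure. For a facet $F$ of a cell $\sigma$, with inner unit normal $\mathbf n$, put
$$\Phi(\sigma,F)=\int_F\chi(\theta_\sigma)\,\langle\xi,\mathbf n\rangle\,\omega .$$
Direct differentiation on $\sigma$ gives
$$\partial_\xi\theta_\sigma=-\theta_\sigma(1-\theta_\sigma),\qquad
-\frac{\operatorname{div}(\omega\xi)}{\omega}=N(\alpha-\beta)+\alpha\beta\big(\ell(a)-\ell(b)\big).$$
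Conditionally on $\sigma$, the variables $\ell(a)$ and $\ell(b)$ are independent of $y$ and have means $\#A/\alpha$ and $\#B/\beta$. The divergence theorem therefore yields
$$\sum_{F\subset\sigma}\Phi(\sigma,F)=J_\sigma\beta^r\alpha^{r'}\int\big[(\alpha r-\beta r')\chi+T\chi\big]\,d\pi_\sigma . \tag{9}$$
To justify this near $y=0$, first remove the set $\{\ell(y)<\delta\}$. The flux through $\{\ell(y)=\delta\}$ tends to zero with $\delta$, because the derivative of $\ell(y)$ along $\xi$ is $\beta g_\sigma(y)-\alpha f_\sigma(y)=O(\delta)$. There is no contribution at infinity, since $\omega$ decays exponentially.

Call a facet *thin* if it has fewer than $N$ generators of the form $(v,v)$. If $\sigma$ is not full, all its facets are thin.

Suppose $\sigma$ is full. Its facets that are not thin are $\{a_v=0\}$ for $v\in A$ and $\{b_v=0\}$ for $v\in B$. We compute their contribution directly. Let $(v^*)$ be the basis dual to $A\cup B$. Then
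$$a_v=v^*(p-q),\qquad b_v=-v^*(p-q),\qquad \partial_\xi(p-q)=y+\beta a+\alpha b .$$
So $\partial_\xi a_v=v^*(y)$ on $\{a_v=0\}$, and $\partial_\xi b_v=-v^*(y)$ on $\{b_v=0\}$. The conditional densities of $a_v$ and $b_v$ at zero are $\alpha$ and $\beta$. Also $\sum_{v\in A}v^*=f_\sigma$ and $\sum_{v\in B}v^*=\ell-f_\sigma$. The total contribution of these facets is thus
$$J_\sigma\beta^r\alpha^{r'}\,\mathbb E\Big[\chi(\theta_\sigma)\big(\alpha f_\sigma(y)-\beta(\ell-f_\sigma)(y)\big)\,\Big|\,\sigma\Big]
=J_\sigma\beta^r\alpha^{r'}\,N\int(\theta-\beta)\chi\,d\pi_\sigma .$$
Here we used that $\ell(y)$, a sum of $N$ independent standard exponentials, has mean $N$ and is independent of $y/\ell(y)$.

Subtract this from (9), noting that $\alpha r-\beta r'=r-N\beta$ for a full cell. We obtain
$$\sum_{F\subset\sigma,\ F\text{ thin}}\Phi(\sigma,F)=J_\sigma\beta^r\alpha^{N-r}\int\mathcal A_r\chi\,d\pi_\sigma\qquad(\sigma\text{ full}). \tag{10}$$

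Let $\Phi$ be the sum of $\Phi(\sigma,F)$ over all cells $\sigma$ and all their thin facets $F$. With $\alpha=1-\beta$,
$$(\alpha r-\beta r')\beta^r\alpha^{r'}=\alpha\beta\,\frac{d}{d\beta}\big(\beta^r\alpha^{r'}\big).$$
So (8) and its derivative evaluate the sum of (9) over the cells that are not full. Together with (7) and (10), this gives
$$\Phi=\sum_{j=0}^N\beta^j\alpha^{N-j}\int\mathcal A_j\chi\,dm_j+\sum_{k=0}^n\beta^k\alpha^{n-k}\int\big[(k\alpha-(n-k)\beta)\chi+(\alpha+\beta)T\chi\big]d\nu_k .$$
For $1\le j\le n$, the coefficient of $\beta^j\alpha^{N-j}$ is
$$\int\mathcal A_j\chi\,dm_j+\int(j\chi+T\chi)\,d\nu_j+\int\big(T\chi-(N-j)\chi\big)\,d\nu_{j-1}.$$
This equals
$$\int\mathcal A_j\chi\,d\widehat m_j+N\int\theta\chi\,d\nu_j-N\int(1-\theta)\chi\,d\nu_{j-1}. \tag{11}$$

**Step 4: the coefficients are nonnegative.** We now compute $\Phi$ facet by facet. The field $\xi$ is tangent to every facet of $C\times C$, so facets in the boundary contribute nothing.

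Any other thin facet $F$ is shared by exactly two cells $\sigma,\sigma'$. Consider the linear form
$$\Lambda(p,q)=(g_{\sigma'}-g_\sigma)(p)+(f_{\sigma'}-f_\sigma)(q).$$
It vanishes on $F$, and by (6) it is nonnegative on $\sigma$. If $\Lambda\equiv0$, then $\theta_\sigma=\theta_{\sigma'}$ on $F$ and the two fluxes cancel.

Otherwise the inner unit normal of $\sigma$ along $F$ is $\nabla\Lambda/\|\nabla\Lambda\|$. On $F$ we have
$$(g_{\sigma'}-g_\sigma)(p)=(f_\sigma-f_{\sigma'})(q)=\ell(y)(\theta_\sigma-\theta_{\sigma'}).$$
Since $\alpha+\beta=1$, this gives $\Lambda(\xi)=\ell(y)(\theta_\sigma-\theta_{\sigma'})$. Therefore
$$\Phi(\sigma,F)+\Phi(\sigma',F)=\frac1{\|\nabla\Lambda\|}\int_F\big(\chi(\theta_\sigma)-\chi(\theta_{\sigma'})\big)(\theta_\sigma-\theta_{\sigma'})\,\ell(y)\,\omega .$$

The factor multiplying $\omega$ is nonnegative because $\chi$ is nondecreasing. It depends only on $y$, and not on $a,b,\alpha,\beta$. Let $I_F,A_F,B_F$ index the generators of $F$. Integrating out $a$ and $b$ shows that the expression equals
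$$c_F\,\beta^{N-\#B_F}\alpha^{N-\#A_F},$$
where $c_F\ge0$ does not depend on $\alpha,\beta$, and $c_F=0$ if $\chi$ is constant.

The facet $F$ has $2N-1$ generators, so this monomial has degree $\#I_F+1$. This is at most $N$ because $F$ is thin. After multiplication by a power of $\alpha+\beta=1$, the monomial is a nonnegative combination of the $\beta^j\alpha^{N-j}$.

By linear independence, (11) is nonnegative, and it vanishes for constant $\chi$. ∎

## 4. The test functions

**Lemma 6.** *For $1\le j\le n$ and $0\le c\le1$ there is $\eta_{j,c}\in C^1[0,1]$ with*
$$\mathcal A_j\eta_{j,c}=N\big(\mathbb E\,\psi_c(Y_j)-\psi_c\big) \tag{12}$$
*and with the following properties.*

1. *$\eta_{j,0}\equiv1$ and $\eta_{j,1}\equiv0$. If $0<c<1$, then $0<\eta_{j,c}<1$ and $\eta_{j,c}'>0$ on $[0,1]$.*
2. *For fixed $j$ and $\theta$, the value $\eta_{j,c}(\theta)$ is nonincreasing in $c$.*
3. *If $0<c<1$ and $j<n$, then $\eta_{j,c}<\eta_{j+1,c}$ on $[0,1]$.*

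*Proof.* Since $\mathbb EY_j=j/N$, the stated constants solve (12) for $c=0$ and $c=1$.

Let $0<c<1$ and put $w(\theta)=\theta^j(1-\theta)^{N-j}$. Then $\mathcal A_j\eta=\theta(1-\theta)(w\eta)'/w$, so
$$\eta(\theta)=\frac N{w(\theta)}\int_0^\theta\big(\mathbb E\psi_c(Y_j)-\psi_c(z)\big)\frac{w(z)}{z(1-z)}\,dz$$
is a $C^1$ solution on $(0,1)$. The density of $Y_j$ is proportional to $w(z)/(z(1-z))$. Hence $w\eta$ tends to zero at both endpoints.

Define $U_j(\theta)=\sum_{i\ge0}u_i\theta^i$ by
$$u_0=1/j,\qquad (i+j)u_i=(N+i-1)u_{i-1}.$$
This series has positive coefficients and radius of convergence $1$. It satisfies $\mathcal A_jU_j=1$. By reflection, $\mathcal A_j[U_{N-j}(1-\theta)]=-1$.

The solutions of $\mathcal A_j\eta=0$ are the multiples of $1/w$. The behavior of $w\eta$ at the endpoints therefore gives
$$\eta_{j,c}(\theta)=\begin{cases}N\,\mathbb E(Y_j-c)_+\;U_j(\theta),&\theta\le c,\\[2pt] 1-N\,\mathbb E(c-Y_j)_+\;U_{N-j}(1-\theta),&\theta\ge c.\end{cases} \tag{13}$$
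So $\eta_{j,c}$ extends smoothly to the endpoints and has positive derivative. It also satisfies $\eta_{j,c}(0)>0$ and $\eta_{j,c}(1)<1$. This proves property 1.

For fixed $\theta$, both expressions in (13) are nonincreasing in $c$, and they agree at $c=\theta$. Together with property 1, this proves property 2.

For property 3, let $h=\eta_{j+1,c}-\eta_{j,c}$. Differentiate (12) for $j$ and for $j+1$, and subtract. For $\theta\ne c$ we get
$$Nh=\theta(1-\theta)h''+\big(j+1-(N+2)\theta\big)h'+\eta_{j+1,c}' .$$
This equation shows that $h''$ extends continuously across $c$. So $h\in C^2[0,1]$ and the equation holds everywhere.

At a point where $h$ attains its minimum, the first two terms on the right are nonnegative:

- at an interior point, $h'=0$ and $h''\ge0$;
- at $\theta=0$, $h'\ge0$ and its coefficient is positive;
- at $\theta=1$, $h'\le0$ and its coefficient is negative.

The third term is strictly positive. Hence $\min h>0$. ∎

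## 5. Proofs of the theorems

### Proof of Theorem 2

Let $K$ first be a generic polytope. Apply (5) with $\chi=\eta_{j,c}/N$. Using (2), (12) and the total mass of $\widehat m_j$, we get
$$\int\psi_c\,dm_j^\Delta-\int\psi_c\,dm_j\ \ge\ \int\big(\psi_c+(1-\theta)\eta_{j,c}\big)d\nu_{j-1}+\int\big(\psi_c-\theta\eta_{j,c}\big)d\nu_j , \tag{14}$$
with equality when $c\in\{0,1\}$.

Put $c=c(\tau)$, multiply by $\kappa_j(\tau)$, integrate in $\tau$, and sum over $j$. Since $\nu_0=\nu_n=0$, formula (4) gives
$$R_\Gamma(\Delta)-R_\Gamma(K)\ \ge\ \sum_{k=1}^{n-1}\int Q_k\,d\nu_k , \tag{15}$$
where
$$Q_k(\theta)=\int\Big[\kappa_{k+1}\big(\psi_c+(1-\theta)\eta_{k+1,c}\big)+\kappa_k\big(\psi_c-\theta\eta_{k,c}\big)\Big]d\tau .$$
The functions $Q_k$ depend only on $n$ and $\Gamma$. We show that they have a positive lower bound.

Put $G_k(\tau)=\binom nks(\tau)^kt(\tau)^{n-k}$. Then $G_k'=(1-c)\kappa_{k+1}-c\kappa_k$, so the integrand defining $Q_k$ equals
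$$\kappa_{k+1}(1-\theta)\big(\eta_{k+1,c}-\eta_{k,c}\big)+(\kappa_k+\kappa_{k+1})\big(\psi_c-(\theta-c)\eta_{k,c}\big)+\eta_{k,c}\,G_k' . \tag{16}$$
The first two terms are nonnegative by Lemma 6.

For the third term, note that $G_k\ge0$ and that $G_k$ vanishes at both ends of the interval, because $1\le k\le n-1$. The function $\tau\mapsto\eta_{k,c(\tau)}(\theta)$ is nonincreasing. Stieltjes integration by parts gives
$$\int\eta_{k,c}\,G_k'\,d\tau=\int G_k\,d(-\eta_{k,c})\ge0 .$$

There are now two cases.

*Case 1: $0<c(\tau)<1$ on a set of positive measure.* Fix such a $\tau$ in the interior of the interval. The second term of (16) is strictly positive for $\theta\ne c$, and the first is strictly positive at $\theta=c$. Their sum is continuous in $\theta$, so it has a positive minimum on $[0,1]$. Integrating this minimum in $\tau$ gives $\inf Q_k>0$.

*Case 2: $c(\tau)\in\{0,1\}$ almost everywhere.* Then $\Gamma=[0,s_0]\times[0,t_0]$, and $c$ jumps from $0$ to $1$ at the corner $(s_0,t_0)$. The first two terms of (16) vanish, and
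$$Q_k\equiv\binom nks_0^kt_0^{n-k}>0 .$$

In both cases, all the $Q_k$ are bounded below by some $\varepsilon(n,\Gamma)>0$.

The measures $\nu_k$ do not depend on $\Gamma$, so we can find their masses from Case 2. There (14), and hence (15), is an equality, and $R_\Gamma(K)=|s_0K-t_0K|/|K|$. Expanding in mixed volumes gives
$$\sum_{k=1}^{n-1}\binom nks_0^kt_0^{n-k}\,\gamma_k(K)=\sum_{k=1}^{n-1}\binom nks_0^kt_0^{n-k}\,\nu_k([0,1])$$
for all $s_0,t_0>0$. Thus $\nu_k([0,1])=\gamma_k(K)$.

We have proved, for generic polytopes, that
$$\gamma_k(K)\ge0\qquad\text{and}\qquad R_\Gamma(\Delta)-R_\Gamma(K)\ge\varepsilon\sum_{k=1}^{n-1}\gamma_k(K).$$
Both inequalities extend to all convex bodies by continuity.

If $R_\Gamma(K)=R_\Gamma(\Delta)$, then every $\gamma_k(K)$ vanishes. Hence $|K-K|=\binom{2n}n|K|$, and $K$ is a simplex by [RS1]. The converse follows from affine invariance.

It remains to prove (1). For $\Gamma_\lambda$ we have $s_0=\lambda$, $c\equiv\lambda$, and $\int\kappa_j\,d\tau=\lambda^{j-1}(1-\lambda)^{n-j}$. So
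$$R_{\Gamma_\lambda}(\Delta)=\lambda^n+\sum_{j=1}^n\binom Nj\lambda^{j-1}(1-\lambda)^{n-j}\,\mathbb E(Y_j-\lambda)_+ .$$
Let $Z$ be binomial with parameters $N$ and $\lambda$. The $i$-th smallest of $N$ independent uniform variables on $[0,1]$ has law $\operatorname{Beta}(i,N+1-i)$. It follows that
$$\binom Nj\mathbb E\big[Y_j\mathbf 1_{Y_j>\lambda}\big]=\binom n{j-1}\mathbb P(Z\le j),\qquad 
\binom Nj\mathbb E\big[(1-Y_j)\mathbf 1_{Y_j>\lambda}\big]=\binom nj\mathbb P(Z\le j-1).$$
Writing $Y_j-\lambda=(1-\lambda)Y_j-\lambda(1-Y_j)$, we obtain
$$R_{\Gamma_\lambda}(\Delta)=b_n+\sum_{j=1}^n\big[b_{j-1}\mathbb P(Z\le j)-b_j\mathbb P(Z\le j-1)\big]=\sum_{k=0}^nb_k\,\mathbb P(Z\in\{k,k+1\}).$$
Finally, $\mathbb P(Z\in\{k,k+1\})=b_k+\lambda b_{k-1}+(1-\lambda)b_{k+1}$, with $b_{-1}=b_{n+1}=0$. This gives (1). ∎

### Proof of Theorem 3

Let $K$ be a generic polytope with centroid $\bar x$. The convexity in Lemma 4 and Jensen's inequality give
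$$|D_\Gamma(K-\bar x)|\le R_\Gamma(K)\,|K| .$$
This extends to all convex bodies by continuity. With Theorem 2, it proves the first inequality.

For the second, choose a point of $\Gamma$ that maximizes $\sqrt s+\sqrt t$. Both of its coordinates are positive, because $\Gamma$ has interior points and the square root has infinite derivative at $0$. The inequality is invariant under dilation of $\Gamma$, so we may assume that this point is $(\lambda^2,(1-\lambda)^2)$ with $0<\lambda<1$.

The first-order condition at the maximum says that $s/\lambda+t/(1-\lambda)\le1$ on $\Gamma$. In other words, $\Gamma\subset\Gamma_\lambda$. By (1) and the Cauchy–Schwarz inequality,
$$R_\Gamma(\Delta)\le R_{\Gamma_\lambda}(\Delta)\le2\sum_{k=0}^nb_k^2=2\,\frac{|\lambda^2\Delta-(1-\lambda)^2\Delta|}{|\Delta|}.$$
For every $x\in\Delta$, the body $D_\Gamma(\Delta-x)$ contains a translate of $\lambda^2\Delta-(1-\lambda)^2\Delta$. This proves the second inequality.

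The statement about (FR$_\lambda$) follows from the first inequality and (1), since $\sum_kb_k(b_k+b_{k+1})\le2\max_kb_k$. ∎

### Proof of Theorem 1

Take $\Gamma=2\Gamma_{1/2}$. Then $D_\Gamma(K-x)$ is a translate of $K\vee(2x-K)$. By (1) and Vandermonde's identity,
$$R_\Gamma(\Delta)=2^n4^{-n}\left[\binom{2n}n+\binom{2n}{n+1}\right]=C_n .$$
Theorem 2 gives the mean inequality and its equality case. Theorem 3 gives the bound for centered bodies.

To compare the constants, put $z_m=4^{-m}\binom{2m}m$. This sequence is decreasing. With $m=\lceil n/2\rceil$,
$$\frac{C_n}{\binom n{\lfloor n/2\rfloor}}=\frac{2z_{n+1}}{z_m}\le\frac{2z_{2m}}{z_m}.$$
Replacing $m$ by $m+1$ multiplies the last expression by $(4m+1)(4m+3)/(4m+2)^2<1$. Its value at $m=1$ is $3/2$, so the ratio is always at most $3/2$. Since $z_m\sim(\pi m)^{-1/2}$, the ratio tends to $\sqrt2$. ∎
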